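\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{propp}{Proposition}
\newtheorem{probb}{Problem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\mx}{{\textstyle\max_t(\Sigma)}}

\begin{document}
\title{Sharp remainders and undecidable constants in the growth of products of integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a finite set of integer matrices, with entries of either sign and with joint spectral radius one. The largest norm $\mx$ of a product of length $t$ is known to lie between two positive multiples of $t^k$, for some integer $k$. We prove that, for every norm,
$$c\,t^k-O(t^{k-1/2})\ \le\ \mx\ \le\ c\,t^k+O(t^{k-1}),$$
where $c>0$ depends only on the residue of $t$ modulo a fixed period. Both remainders are optimal for every $k\ge2$. For the sum norm, $c$ is a computable rational number when $k\le1$. For every $k\ge2$ it is undecidable whether $c$ equals a given rational number, even for pairs of binary matrices.
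\end{abstract}

\section{Introduction}

For a finite set $\Sigma$ of $n\times n$ matrices, put
$$\mx=\max\{\|A_1\cdots A_t\|:\ A_i\in\Sigma\},\qquad \rho(\Sigma)=\lim_{t\to\infty}\mx^{1/t}.$$
The number $\rho(\Sigma)$ is the \emph{joint spectral radius}. When the entries are nonnegative integers and the norm is the sum of the absolute values of the entries (the \emph{sum norm}), $\mx$ is the largest number of paths that carry a common label of length $t$ in a labelled graph. In this form it measures the ambiguity of an automaton and the trackability of a sensor network.

For integer matrices there are three possibilities. Either all long products vanish, or $\rho(\Sigma)>1$ and the growth is exponential, or $\rho(\Sigma)=1$. This paper is about the last case. For nonnegative entries, Jungers, Protasov and Blondel \cite[Theorem 3]{JPB} proved that
\begin{equation}\label{old}
C_1t^k\ \le\ \mx\ \le\ C_2t^k
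\end{equation}
with an integer $0\le k\le n-1$, the \emph{rate of growth}, and they computed $k$ in polynomial time. Weber and Seidl \cite{WS} had obtained closely related results for automata. Bell, Coons and Hare \cite{BCH} extended (\ref{old}) to entries of either sign; the integrality of the exponent goes back, in the language of rational series, to Sch\"utzenberger \cite{Sch}. For real matrices (\ref{old}) can fail \cite{PJ,VM}.

These results do not say whether $\mx/t^k$ converges. Limits of this kind have been studied for numbers of occurrences of a subword \cite{BHM,Ken}, which are entries of products of unipotent matrices. They have also been studied for balls in nilpotent groups \cite{Pan,BLD}. A general set $\Sigma$ differs from these examples because it may contain singular matrices. Inserting one letter in a product may then change its norm by an amount of order $t^k$.

Our main result (Theorem \ref{main}) replaces (\ref{old}), for all sets of integer matrices with $\rho(\Sigma)=1$ and all norms, by
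\begin{equation}\label{new}
c_r\,t^k-Ct^{k-1/2}\ \le\ \mx\ \le\ c_r\,t^k+Ct^{k-1},\qquad r=t\bmod p .
\end{equation}
Here $p$ is a period and $c_0,\dots,c_{p-1}$ are positive. The estimate comes from a statement about all products: suitably normalized, they converge to a compact limit shape (Theorems \ref{shape} and \ref{upper}). The two sides of (\ref{new}) are really different, and neither exponent can be lowered for any $k\ge2$ (Theorem \ref{sharp}). The upper bound is the harder one.

For one matrix and the sum norm, $\|A^t\|$ is eventually a polynomial on each residue class. We determine how far this extends to sets of matrices. If $k\le1$, it remains true and the polynomials can be computed (Theorem \ref{linear}). For every $k\ge2$ it fails in general, and no algorithm decides whether the leading constant equals a given rational number (Theorem \ref{undec}). This holds for pairs of binary matrices, for which $k$ itself is found in polynomial time. The constant can also be transcendental (Proposition \ref{transc}).

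Several tools are borrowed. The ideal in Lemma \ref{ideal} is a variant of the construction in \cite{BCH}. Passing to a graded limit and cutting a path into short pieces are standard in the geometry of nilpotent groups \cite{Pan,BLD}. Factorization forests \cite{Sim} and their skeletons were used to find orders of growth in \cite{CDL}. Here we combine them with a random enlargement of a word, which is what gives the remainder $t^{k-1}$.

Section \ref{tools} collects the algebraic facts that we need. Section \ref{limit} constructs the limit shape, and Section \ref{up} proves the upper bound and the main theorem. Section \ref{rem} studies the size of the remainder, and Section \ref{dec} the leading constant. Section \ref{open} lists open problems.

\section{Auxiliary facts and notation}\label{tools}

Throughout, $\Sigma$ is a finite set of $n\times n$ integer matrices with $\rho(\Sigma)=1$. We write $\Sigma^t$ for the set of products of length $t$, and $\Sigma^\star$ for the set of all products, including the identity $I$. We also treat $\Sigma$ as an alphabet: a word $w$ has length $|w|$ and product $A_w$. The letter $C$ and the symbol $O(\cdot)$ stand for constants that depend only on $\Sigma$, on the norms and on finitely many choices made below.

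Let $\cA$ be the real algebra spanned by $\Sigma^\star$, and let
$$\cJ=\{X\in\cA:\ {\rm tr}\,XY=0\ \text{ for all }Y\in\cA\}.$$
This is an ideal of nilpotent matrices, so $\cJ^n=0$. If $Y\in\cA$ and $Y^2-Y\in\cJ$, then $Y^n(Y-I)^n=0$, and the binomial formula gives
\begin{equation}\label{binom}
Y^{n+m}=\sum_{j=0}^{n-1}\binom mj Y^n(Y-I)^j\qquad(m\ge0).
\end{equation}

\begin{lemm}\label{ideal}
There are an ideal $\cN\subset\cJ$ of $\cA$ and an integer $0\le k\le n-1$ with the following properties.
\begin{enumerate}
\item The image $S$ of $\Sigma^\star$ in $\cA/\cN$ is finite.
\item $\cN^k\ne0$ and $\cN^{k+1}=0$, where $\cN^0=\cA$.
\item $\mx\ge c\,t^k$ for some $c>0$ and all $t\ge1$.
\end{enumerate}
\end{lemm}

\begin{proof}
The eigenvalues of a product have modulus at most one, so its trace is an integer in $[-n,n]$. Testing against a basis of $\cA$ made of products, we see that $\Sigma^\star$ meets finitely many classes modulo $\cJ$. Hence there is $q\ge1$ with $X^{2q}-X^q\in\cJ$ for all $X\in\Sigma^\star$.

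Let $\cN$ be the ideal generated by the matrices $Y^n(Y-I)$, where $Y=X^q$ and $X\in\Sigma^\star$. Then $\cN\subset\cJ$, and we define $k$ by property 2. Each element of $S$ has finitely many distinct powers. A finitely generated semigroup of matrices over a field with this property is finite \cite{MZ}. Applied to the regular representation of $\cA/\cN$, this gives property 1.

There are nonzero integer products of every length, which proves property 3 for $k=0$. Let $k\ge1$. There are $U_i\in\Sigma^\star$ and $Y_i=X_i^q$ such that
$$U_0\,Y_1^n(Y_1-I)\,U_1\cdots Y_k^n(Y_k-I)\,U_k\ne0 .$$
By (\ref{binom}), the product $U_0Y_1^{n+m_1}U_1\cdots Y_k^{n+m_k}U_k$ is a polynomial in $m_1,\dots,m_k$. The displayed matrix is its coefficient of $\prod_i\binom{m_i}1$ in the binomial basis. So it has degree at least $k$, and this remains true on a suitable ray $m_i=\mu_im$ with positive integers $\mu_i$. This proves property 3 along an arithmetic progression. The inequality $\max_{t+1}(\Sigma)\le C\,\mx$ extends it to all $t$.
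\end{proof}

The ideal and the monoid $S$ can be computed. Indeed, the proof applies to any ideal that is generated by some of the matrices $Y^n(Y-I)$ and satisfies property 1. One can search for such an ideal while enumerating the corresponding images of $\Sigma^\star$. We write $\bar w\in S$ for the image of $A_w$.

Consider the graded algebra
$$\cG=\cG_0\oplus\dots\oplus\cG_k,\qquad \cG_j=\cN^j/\cN^{j+1},$$
and denote its product by $*$. Thus $S\subset\cG_0$, and $\cG_k=\cN^k$ is a space of matrices. A \emph{splitting} is a choice of a complement to $\cN^{j+1}$ in $\cN^j$ for each $j$, the first of which contains $I$. It identifies $\cA$ with $\cG$ as a vector space. An element $x$ then has components $x_j\in\cG_j$, and both products $xy$ and $x*y$ are defined. We fix a splitting and a norm $|\cdot|$ on each $\cG_j$. For $t\ge1$ put
$$\delta_tx=\sum_jt^{-j}x_j,\qquad |x|_t=\sum_jt^{-j}|x_j| .$$
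The map $\delta_t$ is an automorphism for the product $*$. Since $x_iy_j-x_i*y_j\in\cN^{i+j+1}$, we have
\begin{equation}\label{mult}
|x*y|_t\le C|x|_t|y|_t,\qquad |xy-x*y|_t\le Ct^{-1}|x|_t|y|_t .
\end{equation}
A change of splitting adds to each component only terms of higher degree. It therefore moves the element of $\cG$ that represents $x\in\cA$ by at most $Ct^{-1}|x|_t$ in the norm $|\cdot|_t$.

We shall use a directed graph $\Gamma$ with node set $S\times S$. For all $s,s'\in S$ and $a\in\Sigma$ it has an edge
$$(s,\ \bar a*s')\ \longrightarrow\ (s*\bar a,\ s')$$
with label $a$ and weight $(sa)_1*s'\in\cG_1$. The paths from $(I,s)$ to $(s,I)$ correspond bijectively, through their labels, to the words $w$ with $\bar w=s$. The two coordinates of a node record the prefix already read and the remaining suffix. We set $p={\rm lcm}(1,2,\dots,|S|^2)$, so that the length of every simple cycle of $\Gamma$ divides $p$.

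\begin{lemm}\label{comp}
For every word $w$ and every $j$ we have $|(A_w)_j|\le C(1+|w|)^j$. The component $(A_w)_1$ is the total weight of the path of $w$ in $\Gamma$.
\end{lemm}

\begin{proof}
Let $w=a_1\cdots a_t$ and $s_i=\overline{a_1\cdots a_i}$. The elements $s_{i-1}a_i-s_i$ lie in a fixed finite subset of $\cN$, and
$$A_w=s_t+\sum_{i=1}^t(s_{i-1}a_i-s_i)\,A_{a_{i+1}\cdots a_t}.$$
The $j$th component of the $i$th term depends linearly on the components of $A_{a_{i+1}\cdots a_t}$ of degree less than $j$. The bound follows by induction on $j$. The first component of the $i$th term is the weight of the $i$th edge.
\end{proof}

In particular, $|A_w|_t\le C$ whenever $|w|\le t$. For $|w|=t$ we also have
\begin{equation}\label{top}
A_w=(A_w)_k+O(t^{k-1}).
\end{equation}
Lemmas \ref{ideal} and \ref{comp} together recover (\ref{old}), so $k$ is the rate of growth.

\section{The limit shape}\label{limit}

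For a residue $r$ modulo $p$, let $K_r$ be the set of all limits of sequences $|W|^{-k}A_W$ with $|W|\to\infty$ and $|W|\equiv r\pmod p$. It is a nonempty compact subset of $\cN^k$.

\begin{theo}\label{shape}
As $t\to\infty$ with $t\equiv r\pmod p$, the sets $t^{-k}\Sigma^t$ converge to $K_r$ in the Hausdorff metric. Every point of $K_r$ lies within $Ct^{-1/2}$ of $t^{-k}\Sigma^t$.
\end{theo}

The proof rests on the fact that a long word can be imitated by a shorter one.

\begin{lemm}\label{shrink}
Let $t$ be large enough, $T\ge t$ and $T\equiv t\pmod p$. For every word $W$ of length $T$ there is a word $w$ of length $t$ with
$$|\delta_tA_w-\delta_TA_W|_1\le Ct^{-1/2}.$$
\end{lemm}

\begin{proof}
Put $m=\lfloor\sqrt t\rfloor$ and cut $W$ into factors $W_1,\dots,W_m$ whose lengths differ by at most one. Decompose the path of $W_i$ in $\Gamma$ into a simple path and simple cycles $\gamma$ with multiplicities $\mu_{i\gamma}$. For large $t$ at least one cycle occurs in each factor.

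Let $0<\theta\le1$. Replace each nonzero $\mu_{i\gamma}$ by the least integer that exceeds $\theta\mu_{i\gamma}$ and is congruent to $\mu_{i\gamma}$ modulo $p$. The total number of edges is then congruent to $t$ modulo $p$. It lies between $\theta T$ and $\theta T+Bm$, where $B$ depends only on $\Gamma$. Take $\theta=(t-Bm)/T$. Adding $O(m)$ further copies of a cycle that occurs in the first factor, we make the total exactly $t$.

For each $i$, the new multiset of edges has the same support as the old one, and the same difference of in-degree and out-degree at every node. By Euler's theorem it forms a path with the same endpoints. Let $w_i$ be its label and put $w=w_1\cdots w_m$. Then $\bar w_i=\bar W_i$ and $|w_i|=O(m)$. By Lemma \ref{comp},
$$(A_{w_i})_1=\theta\,(A_{W_i})_1+O(1)\quad(i\ge2),\qquad (A_{w_1})_1=\theta\,(A_{W_1})_1+O(m).$$

Put $x_i=\delta_tA_{w_i}$ and $y_i=\delta_TA_{W_i}$. Their components of degree $0$ agree. Those of degree $1$ differ by $O(1/t)$ for $i\ge2$ and by $O(m/t)$ for $i=1$. Those of degree at least $2$ are $O(m^{-2})$. Hence $\sum_i|x_i-y_i|_1=O(m/t)$.

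Finally let $X_i=\delta_tA_{w_1\cdots w_i}$ and $Y_i=\delta_TA_{W_i\cdots W_m}$, with $X_0=Y_{m+1}=I$. These elements are bounded, by Lemma \ref{comp}. By (\ref{mult}), $X_i=X_{i-1}*x_i+O(1/t)$ and $Y_i=y_i*Y_{i+1}+O(1/t)$. Therefore
\begin{align*}
X_m-Y_1&=\sum_{i=1}^m(X_i*Y_{i+1}-X_{i-1}*Y_i)\\
&=\sum_{i=1}^mX_{i-1}*(x_i-y_i)*Y_{i+1}+O(m/t)=O(t^{-1/2}).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Take components of degree $k$ in Lemma \ref{shrink}, use (\ref{top}), and let $T\to\infty$. This gives the second assertion. Conversely, the largest distance from a point of $t^{-k}\Sigma^t$ to $K_r$ tends to zero. Otherwise, by boundedness, some sequence of such points would have a limit outside $K_r$.
\end{proof}

\section{The upper bound}\label{up}

We now show that, once convex hulls are taken, products exceed the limit shape by much less than they may fall short of it.

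\begin{theo}\label{upper}
If $t\equiv r\pmod p$, then every point of $t^{-k}\Sigma^t$ lies within $C/t$ of the convex hull of $K_r$.
\end{theo}

For $k=0$ the sets $\Sigma^t$ are subsets of one finite set, so they equal $K_r$ for large $t\equiv r$. Assume from now on that $k\ge1$.

Here is the idea. To enlarge a word $\lambda$ times, we would like to repeat every part of it $\lambda$ times. A short factor lying between two long factors cannot be repeated freely, because this may destroy the interaction between its neighbours. If they have length about $\ell$, the damage is of relative size $\ell^2/t^2$. We therefore make the repetition only with probability $1/\ell$, and make it $\ell$ times longer. The expected damage becomes $\ell/t^2$, and these quantities add up to $O(1/t)$.

Call $g\in\cG$ a \emph{limit element of size $x\ge0$ and class $r$} if there are words $W_1,W_2,\dots$ such that, as $\lambda\to\infty$,
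$$|W_\lambda|\equiv r\pmod p,\qquad |W_\lambda|/\lambda\to x,\qquad \delta_\lambda A_{W_\lambda}\to g .$$
This notion does not depend on the splitting. It has the following properties.
\begin{itemize}
\item[(L1)] $g_0\in S$, $|g_j|\le Cx^j$ for $j\ge1$, and $g_k\in x^kK_r$.
\item[(L2)] The $*$-product of two limit elements is a limit element. Sizes and classes add.
\item[(L3)] For every word $z$, the element $\bar z$ is a limit element of size $0$ and class $|z|$.
\item[(L4)] Let $\bar z=e$ be idempotent and let $\mu\ge0$. There is a limit element $h$ of size $\mu|z|$ and class $0$ with $h_0=e$ and $h_1=\mu L_z$, where $L_z=(A_z^n(A_z-I))_1$.
\end{itemize}
The first three follow from Lemma \ref{comp} and (\ref{mult}). For (L4), take $W_\lambda=z^m$, where $m$ is the least multiple of $p$ not below $n+\mu\lambda$. Since $A_z^n(A_z-I)^j\in\cN^j$ for $j<n$, formula (\ref{binom}) shows that the limit exists and has components $\frac{\mu^j}{j!}(A_z^n(A_z-I)^j)_j$.

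\begin{lemm}\label{adapt}
For every idempotent $e\in S$ there is a splitting in which $ex=e*x$ and $xe=x*e$ for all $x$. In this splitting, $L_z=e\,(A_z)_1\,e$ whenever $\bar z=e$.
\end{lemm}

\begin{proof}
As $\cN$ is nilpotent, $e$ lifts to an idempotent $E\in\cA$. Put $F=I-E$. Each $\cN^j$ is the direct sum of $E\cN^jE$, $E\cN^jF$, $F\cN^jE$ and $F\cN^jF$. Choose the complements separately in these four parts, with $E$ and $F$ in degree zero. This gives the first assertion. If $A_z=e+\nu$ with $\nu\in\cN$, then for $m\ge2$
$$A_z^m\equiv e+\nu e+e\nu+(m-2)\,e\nu e\pmod{\cN^2}.$$
Since $n\ge k+1\ge2$, the second assertion follows.
\end{proof}

A \emph{factorization tree} of a word is defined recursively. A letter is a tree of height $0$. Trees for $w_1,\dots,w_m$ may be joined under a new root, giving a tree for $w_1\cdots w_m$, in two cases: if $m=2$, or if $m\ge3$ and all the $\bar w_i$ are equal to one idempotent. Simon's theorem \cite{Sim} states that every nonempty word has a factorization tree of height at most $9|S|$.

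\begin{lemm}\label{random}
For every $H$ there is a constant $C_H$ with the following property. Let $w$ be a word of length $t$ that has a factorization tree of height at most $H$. Then there are a word $z$ with $|z|\le2^H$ and $\bar z=\bar w$, and a random limit element $g$, taking finitely many values, of class $t$ and of random size $x$, such that $g_0=\bar w$ and
\begin{itemize}
\item[\rm(a)] $x\le C_Ht$, \ $\E x=t-|z|$, \ ${\rm Var}\,x\le C_Ht$;
\item[\rm(b)] $\E g_1=(A_w-A_z)_1$;
\item[\rm(c)] $|\E g-A_w|_t\le C_H/t$.
\end{itemize}
\end{lemm}

\begin{proof}
Property (b) does not depend on the splitting, because $A_w-A_z\in\cN$. A change of splitting affects only the constant in (c). Note that (c) amounts to the bounds $|(\E g-A_w)_j|=O(t^{j-1})$ for $j\ge1$.

We use induction on $H$, and in this proof constants may depend on $H$. For a letter, take $z=w$ and $g=\bar w$.

\smallskip
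\emph{Two factors.} Let $w=w'w''$. Take $z=z'z''$ and $g=g'*g''$, with $g'$ and $g''$ independent. Then (a) is clear, and $\E g=\E g'*\E g''$. Property (b) follows from
$$A_w-A_z=(A_{w'}-A_{z'})A_{w''}+A_{z'}(A_{w''}-A_{z''}).$$
We have $|\E g'-A_{w'}|_t\le C/t$, and likewise for $w''$. So (c) follows from (\ref{mult}).

\smallskip
\emph{Idempotent factors.} Let $w=w_1\cdots w_m$ with $m\ge3$ and $\bar w_i=e$. We use the splitting of Lemma \ref{adapt} and put $e'=I-e$. Let $z_i$ and $g^{(i)}$ be given by induction. For $1<i<m$ put $\ell_i=|w_i|+|w_{i+1}|$, so that $\sum\ell_i\le2t$. With probability $1/\ell_i$, let $h^{(i)}$ be the element given by (L4) for the word $z_i$ and $\mu=\ell_i$. Otherwise let $h^{(i)}=I$. Take all these random elements independent, and put
$$z=z_1z_m,\qquad g=g^{(1)}*\bigl(g^{(2)}*h^{(2)}\bigr)*\dots*\bigl(g^{(m-1)}*h^{(m-1)}\bigr)*g^{(m)} .$$
The size of $h^{(i)}$ is at most $\ell_i|z_i|$, has mean $|z_i|$, and has variance at most $\ell_i|z_i|^2$. This proves (a). Also $g_0=e$, and $g$ has class $t$.

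Put $u_i=\E g^{(i)}$ and $v_i=\E h^{(i)}$. Let $b_i=u_i*v_i$ for $1<i<m$, and $b_i=u_i$ for $i=1,m$. Then $\E g=b_1*\dots*b_m$. We study the errors $d_i=A_{w_i}-b_i$, all of which have zero component in degree $0$.

For $1<i<m$, properties (L1) and (L4) give
$$(v_i-I)_0=-e'/\ell_i,\qquad (v_i)_1=L_{z_i},\qquad |(v_i-I)_j|\le C\ell_i^{\,j-1}\quad(j\ge0).$$
Moreover $|(u_i)_j|\le C|w_i|^j$ and $d_i=(A_{w_i}-u_i)-u_i*(v_i-I)$. By the induction hypothesis,
$$|(d_i)_j|\le C\ell_i^{\,j-1}\quad(j\ge1),\qquad (d_i)_1=(A_{z_i})_1-eL_{z_i}+(u_i)_1e'/\ell_i .$$
Lemma \ref{adapt} now gives the cancellation on which the proof depends:
\begin{equation}\label{cancel}
e\,(d_i)_1\,e=0\qquad(1<i<m).
\end{equation}
For $i=1,m$ we have $(d_i)_1=(A_{z_i})_1$ and $|d_i|_t\le C/t$.

Consider $m$ elements whose components of degree $0$ equal $e$ and whose components of degree $1$ are $\beta_1,\dots,\beta_m$. For either multiplication, their product has the component $\beta_1e+\sum_{1<i<m}e\beta_ie+e\beta_m$ in degree $1$. Hence (\ref{cancel}) yields
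$$(A_w-\E g)_1=(A_{z_1})_1e+e(A_{z_m})_1=(A_z)_1,$$
which is (b).

To prove (c), let $P_i=A_{w_1\cdots w_i}$ and $Q_i=b_i*\dots*b_m$, with $P_0=Q_{m+1}=I$. By Lemma \ref{comp}, $|P_i|_t\le C$. Each of $Q_i$ and $v_i*Q_{i+1}$ is the expectation of a limit element of size $O(t)$, so it too is bounded in the norm $|\cdot|_t$. We have
\begin{equation}\label{tele}
A_w-\E g=\sum_{i=1}^m(P_i-P_{i-1}*A_{w_i})*Q_{i+1}+\sum_{i=1}^mP_{i-1}*d_i*Q_{i+1}.
\end{equation}
Write $A_{w_i}=e+\nu_i$, where $|\nu_i|_t\le C|w_i|/t$. Since $P_{i-1}e=P_{i-1}*e$,
$$|P_i-P_{i-1}*A_{w_i}|_t=|P_{i-1}\nu_i-P_{i-1}*\nu_i|_t\le C|w_i|/t^2 .$$
So the first sum in (\ref{tele}) is $O(1/t)$.

In the second sum, the terms $i=1,m$ are $O(1/t)$. Let $1<i<m$. The components of $d_i$ of degree at least $2$ contribute $O(\ell_i/t^2)$. The remaining component has norm $|(d_i)_1|_t=O(1/t)$, and by (\ref{cancel}) it equals $e'(d_i)_1+e(d_i)_1e'$. Now
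$$P_{i-1}*e'=P_{i-2}\,\nu_{i-1}\,e',\qquad e'*Q_{i+1}=e'*(u_{i+1}-e)*Q',$$
where $Q'=v_{i+1}*Q_{i+2}$, or $Q'=I$ if $i+1=m$. These two elements have norms $O(|w_{i-1}|/t)$ and $O(|w_{i+1}|/t)$ respectively. Thus the $i$th term is
$$O\bigl((|w_{i-1}|+|w_i|+|w_{i+1}|)/t^2\bigr).$$
Summing over $i$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $|w|=t$, which we may assume large, and apply Lemma \ref{random} with $H=9|S|$. By (c) and (\ref{top}), $A_w=\E g_k+O(t^{k-1})$. By (L1), the matrix $\E g_k$ is $\E x^k$ times a point of the convex hull of $K_r$. Since $0\le x\le Ct$, Taylor's formula at the point $\E x$ and property (a) give
$$\E x^k=(\E x)^k+O(t^{k-2}\,{\rm Var}\,x)=t^k+O(t^{k-1}).$$
The theorem follows, because $K_r$ is bounded.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $\Sigma$ be a finite set of $n\times n$ integer matrices with $\rho(\Sigma)=1$, and fix any norm. There are integers $0\le k\le n-1$ and $p\ge1$, and positive constants $c_0,\dots,c_{p-1},C$, such that for all $t\ge1$, with $r=t\bmod p$,
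$$c_r\,t^k-Ct^{k-1/2}\ \le\ \mx\ \le\ c_r\,t^k+Ct^{k-1}.$$
\end{theo}

\begin{proof}
Let $c_r$ be the largest norm of a point of $K_r$. It is also the largest norm on the convex hull of $K_r$. The two inequalities follow from Theorems \ref{shape} and \ref{upper}, and $c_r>0$ by Lemma \ref{ideal}.
\end{proof}

\section{The size of the remainder}\label{rem}

In this section and the next we use the sum norm. It is multiplicative under Kronecker products. For $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ we have $\|J^t\|=t+2$. So replacing every $A\in\Sigma$ by $A\otimes J$ multiplies $\mx$ by $t+2$ and keeps binary matrices binary.

The period in Theorem \ref{main} cannot be dropped. The graph with edges $0\to1$, $1\to2$, $2\to1$, $1\to3$ has five paths of each even length $t\ge2$ and four of each odd length. Kronecker products with $J$ give such examples for every $k$. The remainders cannot be improved either.

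\begin{theo}\label{sharp}
For every $k\ge1$ there is a binary matrix with $\|A^t\|=(t+2)^k$. For every $k\ge2$ there is a pair $\Sigma$ of binary matrices with
$$\mx=\tfrac12\,t^k-\sqrt2\;t^{k-1/2}+O(t^{k-1}).$$
\end{theo}

\begin{proof}
For the first assertion take $J^{\otimes k}$. For the second it suffices to treat $k=2$. Let
$$A=\begin{pmatrix}1&1&0&0\\0&1&0&0\\0&0&1&1\\0&0&0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0&0&0\\0&0&1&0\\0&0&1&0\\0&0&0&1\end{pmatrix}.$$
Consider a product $A^{x_0}BA^{x_1}\cdots BA^{x_m}$ of length $t$. Its $(1,4)$ entry is $\sum_{i<j}x_ix_j$, and its other entries are $O(t)$. For given $m$, the largest value of this sum is
$$\frac{m\,(t-m)^2}{2(m+1)}+O(m)=\frac{t^2}2-\Bigl(tm-\frac{m^2}2+\frac{t^2}{2(m+1)}\Bigr)+O(t).$$
If $m\ge3\sqrt t$, the bracket is at least $tm/2\ge\frac32t^{3/2}$. If $m<3\sqrt t$, it equals $t(m+1)+t^2/(2(m+1))+O(t)$. The minimum of this expression is $\sqrt2\,t^{3/2}+O(t)$, reached at $m+1=\lceil\sqrt{t/2}\,\rceil$.
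\end{proof}

For smaller rates of growth there is an exact formula.

\begin{theo}\label{linear}
Suppose that $k\le1$. One can compute a period $p'$ and rational numbers $\alpha_r,\beta_r$ such that $\mx=\alpha_rt+\beta_r$ for all large $t\equiv r\pmod{p'}$.
\end{theo}

\begin{proof}
Choose a splitting defined over $\mathbb Q$. By Lemma \ref{comp}, $A_w$ is $\bar w$ plus the total weight of the path of $w$ in $\Gamma$. By Parikh's theorem \cite{Par}, the vectors of edge multiplicities of the paths between two given nodes form an effectively semilinear set. Hence the relation ``some product of length $t$ has norm $y$'' is effectively definable in Presburger arithmetic, and so is the function $t\mapsto\mx$. The graph of this function is then an effectively semilinear set \cite{GS}. A function of one variable with semilinear graph is eventually affine on the residue classes of some period, and these data can be read off from the graph.
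\end{proof}

\section{Deciding the value of the leading constant}\label{dec}

All constants in the proof of Theorem \ref{main} can be computed from $\Sigma$, so each $c_r$ can be approximated to any accuracy. Its exact value is another matter.

\begin{theo}\label{undec}
Fix $k\ge2$. No algorithm, given a pair $\Sigma$ of binary matrices with rate of growth $k$ and a polynomial $P\in\mathbb Q[t]$ of degree $k$, distinguishes between the cases
$$\mx=P(t)\ \text{ for all }t\ge2\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{\mx-P(t)}{t^k}>0 .$$
In particular, it is undecidable whether the constants $c_r$ equal a given rational number.
\end{theo}

We first show how to realize signed counts by binary matrices. Consider a complete deterministic automaton over the alphabet $\{0,1\}\times\{0,\dots,d\}$, with state set $Q$, initial state $q_0$ and an output function $\phi:Q\to\mathbb Z$. The second coordinate of a letter is read as a number of marks. For a binary word $w$ and positions $i_1\le\dots\le i_d$, let $w^{i_1\dots i_d}$ be $w$ with one mark placed for each $i_j$. We call
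$$f(w)=\sum_{i_1\le\dots\le i_d}\phi(q_0\cdot w^{i_1\dots i_d})$$
a \emph{counting function of order $d$}. Signs will be removed by adding a common offset, as in Turakainen's construction for probabilistic automata \cite{Tur}.

\begin{lemm}\label{realize}
Given a counting function $f$ of order $d$, one can construct a pair $\Sigma$ of binary matrices with rate of growth $d$, and a polynomial $P\in\mathbb Q[t]$ of degree $d$, such that
$$\mx=P(t)+\max_{|w|=t-2}f(w)\qquad(t\ge2).$$
\end{lemm}

\begin{proof}
Choose an integer $M>\max|\phi|$. The nodes are a source, $2M$ sinks, and the triples $(q,l,\varepsilon)$ with $q\in Q$, $0\le l\le d$ and $\varepsilon=\pm1$. We call $l$ the layer. The matrix of the letter $a\in\{0,1\}$ has the following edges:
\begin{itemize}
\item from the source to $(q_0,0,1)$;
\item from $(q,l,\varepsilon)$ to $(q\cdot(a,j),\,l+j,\,\varepsilon)$, for $0\le j\le d-l$;
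\item from $(q,d,\varepsilon)$ to each of the first $M+\varepsilon\phi(q)$ sinks.
\end{itemize}
Whatever the word read, there are $\binom{s+j-1}{j}$ paths of length $s$ from a given node of layer $l$ to layer $l+j$. So the number of paths of length $t$ that do not end in a sink is a polynomial in $t$ of degree $d$. The paths that start at a triple and end in a sink are also counted by a polynomial, because the terms $\varepsilon\phi(q)$ cancel between the two signs. Finally, on a word $awb$ of length $t$, the number of paths from the source to the sinks is $M\binom{|w|+d-1}{d}+f(w)$. Adding these three counts gives the formula. The first count and the bound $f(w)=O(t^d)$ show that the rate of growth is $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
Using Kronecker products with $J$, we may assume that $k=2$. We reduce from Post's correspondence problem, which is undecidable \cite{Post}. An instance is a list of pairs $(U_s,V_s)$ of words over $\{1,2\}$. A solution is a nonempty sequence with $U_{s_1}\cdots U_{s_m}=V_{s_1}\cdots V_{s_m}$. Write $[U]$ for the value of $U$ in base $3$, which determines $U$. As in \cite{Pat}, put
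$$B_s=\begin{pmatrix}3^{|U_s|}&0&0\\0&3^{|V_s|}&0\\ {[U_s]}&[V_s]&1\end{pmatrix},$$
so that
$$(0,0,1)\,B_{s_1}\cdots B_{s_m}=([U_{s_1}\cdots U_{s_m}],\ [V_{s_1}\cdots V_{s_m}],\ 1).$$
Let $\Lambda$ be an integer at least twice the Euclidean operator norm of every $B_s$.

Take three letters $a_1,a_2,a_3$ and a separator $\#_s$ for each $s$. Consider a word
$$W_0\,\#_{s_1}W_1\cdots\#_{s_m}W_m\qquad(m\ge1),$$
where the blocks $W_j$ contain no separators and $W_0$ is a power of $a_3$. Let the row vector $x_j\in\mathbb Z_{\ge0}^3$ count the letters of $W_j$. With $|\cdot|$ denoting the Euclidean norm, define
$$F=x_{m,3}^2-2(x_{m,1}-x_{m,2})^2-48\sum_{j=1}^m|\Lambda x_j-x_{j-1}B_{s_j}|^2 .$$
Put $F=0$ on all words that are not of this form.

Suppose that $s_1,\dots,s_m$ is a solution. For any integer $N\ge1$, the vectors $x_j=N\Lambda^{m-j}(0,0,1)B_{s_1}\cdots B_{s_j}$ give a word of length $O(N)$ with $F=N^2$.

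Suppose that there is no solution. We claim that $F\le0$ on every word. Put
$$y=\Lambda^{-m}x_0B_{s_1}\cdots B_{s_m},\qquad \epsilon_j=x_j-\Lambda^{-1}x_{j-1}B_{s_j},\qquad \Delta=|x_m-y| .$$
Then $\Delta\le\sum_j2^{j-m}|\epsilon_j|\le2\max_j|\epsilon_j|$. The vector $y$ is a nonnegative multiple of an integer vector $(\xi,\eta,1)$ with $\xi\ne\eta$, so $y_3\le|y_1-y_2|$. It follows that
$$0\le x_{m,3}\le|x_{m,1}-x_{m,2}|+(1+\sqrt2)\Delta .$$
Squaring, we get
$$x_{m,3}^2\le2(x_{m,1}-x_{m,2})^2+12\Delta^2\le2(x_{m,1}-x_{m,2})^2+48\sum_j|\epsilon_j|^2,$$
and the claim follows.

Encode the letters by binary strings of one common length, leaving at least one string unused. Decode an arbitrary binary word by ignoring unused strings and an incomplete last string. Let $f$ be the value of $F$ on the decoded word. Expanding the squares writes $f$ as a sum over pairs of positions $i\le j$, each letter being located at the end of its code. The summand is determined by the following data: whether the word has the required form; the two letters; whether $i=j$; whether their blocks are equal or adjacent; and the separators or ends of the word that border these blocks. A finite automaton can collect these data, so $f$ is a counting function of order $2$.

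If there is no solution, then $\max_{|w|=s}f(w)=0$ for every $s$. If there is one, padding with ignored symbols shows that this maximum is at least a positive multiple of $s^2$ for all large $s$. Lemma \ref{realize} completes the proof.
\end{proof}

The same lemma gives an explicit transcendental constant. Related extremal problems for subwords are solved in \cite{Ken}.

\begin{propp}\label{transc}
There is a pair of binary matrices with $\mx=c\,t^4+O(t^3)$, where $c-\frac1{64}\ln2$ is rational.
\end{propp}

\begin{proof}
Let a binary word $w$ of length $s$ have $X$ ones and $Y$ zeros. Let $D$ be the set of pairs $(u,v)$ such that the $v$th zero from the left precedes the $u$th one from the right. Put
$$f(w)=\sum_{(u,v)\in D}(XY-2uv).$$
Both $XY$ and $uv$ count pairs of positions, so $f$ is a counting function of order $4$. As $w$ varies with $X$ and $Y$ fixed, $D$ ranges over all subsets of $\{1,\dots,X\}\times\{1,\dots,Y\}$ that are closed under decreasing either coordinate. The best choice is $D=\{2uv\le XY\}$. It gives
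$$X^2Y^2\int_0^1\!\!\int_0^1\max(1-2\xi\eta,0)\,d\xi\,d\eta+O(s^3)=\frac{3+2\ln2}{8}\,X^2Y^2+O(s^3).$$
The maximum under $X+Y=s$ is $\frac1{128}(3+2\ln2)\,s^4+O(s^3)$. Now apply Lemma \ref{realize}.
\end{proof}

\section{Open problems}\label{open}

Theorem \ref{main} needs no sign condition, but the polynomial algorithm of \cite{JPB} does. We have not been able to remove it.

\begin{probb}
Can the rate of growth of a set of integer matrices with entries of either sign be computed in polynomial time?
\end{probb}

Even for deciding boundedness, the best published upper bound that we know is polynomial space \cite{AGLSW}.

Theorem \ref{sharp} exhibits the two extreme remainders. We do not know exactly which ones occur between them.

\begin{probb}
For which $\alpha\in[\frac12,1]$ is there a set $\Sigma$ with $c\,t^k-\mx\asymp t^{k-\alpha}$?
\end{probb}

Finally, the averaging in Lemma \ref{random} produces a point of the convex hull of $K_r$. This suffices for norms, but it leaves a geometric question.

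\begin{probb}
What is the optimal bound on the distance from a point of $t^{-k}\Sigma^t$ to the set $K_r$ itself?
\end{probb}

\section{Conclusion and remarks}

For integer matrices with joint spectral radius one, the growth of the largest product has a leading term along residue classes. The largest product can fall short of this term by an amount of order $t^{k-1/2}$, but can exceed it only by $O(t^{k-1})$. For the sum norm, the value $k=2$ is the threshold at which exact formulas fail and the leading constant ceases to be decidable.

In the proof of Theorem \ref{main}, integrality was used only in Lemma \ref{ideal}. The theorem therefore holds for every finite set of real matrices that satisfies the conclusion of that lemma.

\end{document}
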